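\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Cauchy Problem for Cylinder-like Capillary Jets with Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the equations of a capillary jet, with no symmetry assumption, are locally well-posed in $H^{s+1/2}\times H^s$ for $s>3$. We prove well-posedness, with unconditional uniqueness, for all $s>5/2$. This is the whole range of Sobolev exponents in which the curvature is bounded. The main tool is a Strichartz estimate obtained in harmonic coordinates. It also answers a question of de Poyferr\'e and Nguyen on planar waves when the surface has dimension at least two.
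\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History of the problem}

It has been understood since Plateau and Rayleigh that surface tension can break a liquid jet into drops; see \cite{EV} for the physics. The Cauchy problem was addressed much later. Huang-Karakhanyan \cite{HK} solved it locally for axisymmetric jets, and Shao-Yang \cite{SY} constructed the invariant manifolds which describe the instability of such jets. The symmetry assumption was removed by Yang \cite{Y}, for data in $H^{s+1/2}\times H^s$ with $s>3$. This is the case $d=2$ of the condition $s>2+d/2$ of Alazard-Burq-Zuily \cite{ABZ} for planar waves with a $d$-dimensional surface. It ensures that the velocity is Lipschitz.

For planar waves, dispersion allows one to go further. When $d=1$, a change of variable makes the leading coefficient constant \cite{ABZ2,Ng}. When $d\ge2$, de Poyferr\'e-Nguyen \cite{PN1,PN2} reached $s>2+d/2-3/10$, and Ai \cite{Ai} reached $s>2+d/2-3/7$. Ai's bound, which is $s>18/7$ for $d=2$, is the best one that we know. Question (Q) of \cite{PN1} asks whether the problem is solvable for all $s>3/2+d/2$; its authors reduce it to a Strichartz estimate gaining half a derivative. Here we prove such an estimate and develop the corresponding Cauchy theory for jets.

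\subsection{Setting of the problem}

Let $(r,\theta,z)$ be cylindrical coordinates and $x=(\theta,z)\in M$. In the perturbative case $M=\T\times\R$. In the periodic case $z$ is periodic too, and all integrals are over one period. The fluid occupies $\Omega=\{r<\eta(t,x)\}$, with $\eta>0$. Its boundary $\Sigma$ has mean curvature $H$. The velocity is $v=\nabla\phi$, where $\phi$ is harmonic in $\Omega$ with trace $\psi$. On $\Sigma$ we set
\[
B=v\cdot e_r,\qquad V=(V^\theta,V^z)=(\eta^{-1}v\cdot e_\theta,\ v\cdot e_z),\qquad G(\eta)\psi=B-V\cdot\nabla\eta .
\]
Given $R>0$, the Craig-Sulem-Zakharov formulation is
\begin{equation}\label{WW}
\eta_t=G(\eta)\psi,\qquad \psi_t+\kappa+N=0,
\end{equation}
where $\kappa=2H-1/R$ and $N=\frac12|v|^2-B\,G(\eta)\psi$. This is the system of \cite{Y} with surface tension coefficient $2$; any positive coefficient reduces to this one by rescaling $t$ and $\psi$. We write
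\[
u=(\eta-R,\psi),\qquad \cH^s=H^{s+\frac12}(M)\times H^s(M),\qquad \|u\|_s=\|u\|_{\cH^s}.
\]

\subsection{Main results}

Let $\mathcal U^s_K$ be the set of data with $\eta_0>0$ and $\|u_0\|_s+\|1/\eta_0\|_{L^\infty}\le K$. The results hold in both the perturbative and the periodic case.

\begin{theorem}\label{main}
Let $s>5/2$ and $K>0$. There exist $T,\delta>0$ such that, for all $u_0\in\mathcal U^s_K$, the system \eqref{WW} has a solution $u\in C([0,T];\cH^s)$ with data $u_0$, $\inf\eta>0$, and
\[
(\eta,\psi)\in L^2\big([0,T];C^{\frac52+\delta}\times C^{2+\delta}\big).
\]
For any $s'>5/2$, there is no other solution in $L^\infty([0,T];\cH^{s'})$ with data $u_0$ and $\inf\eta>0$.
\end{theorem}

\begin{theorem}\label{flow}
The flow map $\mathcal U^s_K\to C([0,T];\cH^s)$ is continuous. It is Lipschitz when $\cH^s$ is replaced by $\cH^{1/2}$ in both norms.
\end{theorem}

\begin{corollary}\label{cont}
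If a smooth solution has a finite maximal time $T^*$, then $\|u(t)\|_s+\|1/\eta(t)\|_{L^\infty}$ is unbounded on $[0,T^*[$ for every $s>5/2$.
\end{corollary}

The initial velocity need not be Lipschitz, although the velocity is so at almost every later time. The method also answers question (Q) for $d\ge2$ in deep water.

\begin{theorem}\label{planar}
Let $d\ge2$ and $s>3/2+d/2$. For all data in $\cH^s(\R^d)$, the planar gravity-capillary system in infinite depth has a solution in $L^\infty([0,T];\cH^s)\cap L^2([0,T];C^{5/2+\delta}\times C^{2+\delta})$, for some $T,\delta>0$.
\end{theorem}

For $s\le5/2$, the space $\cH^s(M)$ contains jets of unbounded curvature. We do not know whether well-posedness fails there; the scaling exponent is $3/2$.

We use the following form of Yang's result.

\begin{theorem}[{\cite[Theorems 1.1, 1.2, Corollary 5.6, Section 5.4]{Y}}]\label{Yang}
For $s>3$, \eqref{WW} is locally well-posed on $\mathcal U^s_K$, with a lifespan bounded below in terms of $s$ and $K$, and higher Sobolev regularity is propagated. In particular, data in $\cH^\infty$ with $\inf\eta_0>0$ give a solution in $\cH^\infty$, which continues as long as $\|u\|_{7/2}+\|1/\eta\|_{L^\infty}$ stays bounded.
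\end{theorem}

Solutions with values in $\cH^\infty$ are called smooth.

\subsection{Idea of the proof}

\subsubsection{Reduction} The paralinearization of \cite{Y} requires $s>3$. We work instead with the normal derivative of the pressure and the material derivative of the curvature, in the spirit of Shatah-Zeng \cite{SZ}; see also \cite{HLY}. The symbol of the Dirichlet-to-Neumann operator is then needed only up to order zero. We obtain it from a Rellich identity, following an idea of H\"ormander developed in \cite{GKLP}.

\subsubsection{Dispersion} Half a derivative is gained if waves of frequency $\lambda$ disperse during a time $\lambda^{-1/2}$, in analogy with \cite{BGT}. This requires two bounded derivatives of the metric, while the metric of $\Sigma$ has little more than one. However, its curvature is H\"older continuous by the Gauss equation. The missing derivative is therefore recovered in harmonic coordinates, as in \cite{DK}, and these coordinates turn out to move with a Lipschitz velocity. We then use the wave packets of \cite{KT,MMT} and the time partition of \cite{Ta}, which Ai \cite{Ai} adapted to capillary waves.

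\subsubsection{Cauchy problem} We compare two solutions through a relative energy, whose growth involves the H\"older norms of only one of them. This gives unconditional uniqueness. Related estimates appear in \cite{FH} for viscous fluids and in \cite{IPTT} without surface tension. Existence and continuity follow by frequency envelopes, as in \cite{ABITZ}.

\subsection{Plan of the paper}

Section \ref{S2} contains the elliptic estimates, Section \ref{S3} the reduction, and Section \ref{S4} the Strichartz estimate. Theorems \ref{main} and \ref{flow} and Corollary \ref{cont} are proved in Section \ref{S5}, and Theorem \ref{planar} in Appendix \ref{SA}.

\subsection{Notations and conventions}

Functions on $\Sigma$ are regarded as functions of $x\in M$. We denote by $g$, $n$, $\II$ the metric, outward normal and second fundamental form of $\Sigma$, and set $v_n=v\cdot n$. The harmonic extension of $f$ is $\underline f$, and $\cN f=\partial_n\underline f$. The inverse of the Dirichlet Laplacian is $\Delta_D^{-1}$. The material derivative $D_t=\partial_t+v\cdot\nabla$ acts on $\Sigma$ as $\partial_t+V\cdot\nabla_x$.

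We write $\Delta_j,S_j$ for Littlewood-Paley operators, $T_a$ for paradifferential operators, and $C^\alpha$ for H\"older-Zygmund spaces, with $C^0=L^\infty$. Implicit constants depend on fixed parameters and on the bound $\cA$ below, but never on $\cB$.

\section{Preliminaries}\label{S2}

Fix $0<\e\le1/10$, $\delta=\e/2$ and $s_0=5/2+\e$. We assume that
\begin{equation}\label{A}
\|u\|_{s_0}+\|1/\eta\|_{L^\infty}\le\cA,
\end{equation}
and we set
\[
\cB=1+\|\eta\|_{C^{5/2+\delta}}+\|\psi\|_{C^{2+\delta}} .
\]
Then $\eta$ is bounded in $C^{2+\e}$. Smooth functions of $(\theta,\eta,\nabla\eta)$, such as $g$ and $n$, are bounded in $C_b^\infty+H^{2+\e}$.

\subsection{Paradifferential calculus}

We recall some standard facts \cite{BCD,Me}. In dimension $d$, the space $H^\alpha$ with $\alpha>d/2$ acts by multiplication on $H^\beta$ for $|\beta|\le\alpha$. Moreover
\begin{equation}\label{P1}
\|fh\|_{H^{\alpha+\beta-d/2}}\lesssim\|f\|_{H^\alpha}\|h\|_{H^\beta}\qquad(\alpha,\beta<d/2,\ \alpha+\beta>0),
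\end{equation}
and the same bound holds for $(f-T_f)h$ without the condition $\alpha<d/2$. For $\sigma>0$ and $\alpha,\beta\ge0$,
\begin{equation}\label{P2}
\|fh\|_{H^\sigma}\lesssim\|f\|_{C^{-\alpha}}\|h\|_{H^{\sigma+\alpha}}+\|h\|_{C^{-\beta}}\|f\|_{H^{\sigma+\beta}} .
\end{equation}
In $\Omega$ we apply these rules after a Stein extension.

Let $|\xi|_g^2=g^{ij}\xi_i\xi_j$ and $\Lambda_m=T_{|\xi|_g^m}$. This operator preserves real functions and has order $m$ in the Sobolev and Zygmund scales. Since $g$ is Lipschitz, $\Lambda_m\Lambda_{m'}-\Lambda_{m+m'}$ has order $m+m'-1$, and $\Lambda_m^*-\Lambda_m$ has order $m-1$. The product rules give
\begin{equation}\label{Lap}
\|(\Delta_g+\Lambda_2)f\|_{H^{\sigma-1}}\lesssim\|f\|_{H^\sigma}\qquad(0<\sigma\le2).
\end{equation}

\subsection{Elliptic regularity}

We use the classical estimates
\begin{align}
\|F\|_{H^\sigma(\Omega)}&\lesssim\|\Delta F\|_{H^{\sigma-2}(\Omega)}+\|F|_\Sigma\|_{H^{\sigma-1/2}}&&(1\le\sigma\le3+\e),\label{Dir}\\
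\|F\|_{H^\sigma(\Omega)}&\lesssim\|\Delta F\|_{H^{\sigma-2}(\Omega)}+\|\partial_nF\|_{H^{\sigma-3/2}}+\|F\|_{H^1(\Omega)}&&(2\le\sigma\le3).\label{Neu}
\end{align}
The first is \cite[Propositions 2.3 and B.1]{Y}, and the second is its Neumann counterpart. The maximum principle, Schauder theory \cite[Chapter 6]{GT} and interpolation give
\begin{equation}\label{Sch}
\|\underline f\|_{C^\alpha(\Omega)}\lesssim\|f\|_{C^\alpha}\quad(0\le\alpha\le2+\delta),\qquad
\|\underline f\|_{C^{2+\delta}(\Omega)}\lesssim\|\cN f\|_{C^{1+\delta}}+\|f\|_{L^\infty}.
\end{equation}
We also use the trace inequalities, for $0\le\sigma<1/2$,
\begin{equation}\label{tr}
\|Z\cdot n\|_{H^{\sigma-1/2}}\lesssim\|Z\|_{H^\sigma(\Omega)}+\|\diver Z\|_{L^2(\Omega)},\qquad
\|\nabla_x(F|_\Sigma)\|_{H^{-1/2}}\lesssim\|\nabla F\|_{L^2(\Omega)}.
\end{equation}

If $u$ solves \eqref{WW}, then $\phi_t$ is harmonic with trace $\psi_t-B\eta_t=-\kappa-|v|^2/2$. Thus the pressure $P=-\phi_t-|v|^2/2$ satisfies
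\[
D_tv=-\nabla P,\qquad P=\underline\kappa+P_1,\qquad P_1=-\Delta_D^{-1}|\nabla v|^2 .
\]
By \eqref{P1} and \eqref{Dir},
\begin{equation}\label{reg}
\|v\|_{H^{2+\e}(\Omega)}+\|v|_\Sigma\|_{H^{3/2+\e}}+\|\kappa\|_{H^{1+\e}}+\|P\|_{H^{3/2+\e}(\Omega)}+\|P_1\|_{H^{5/2}(\Omega)}\lesssim1 .
\end{equation}
By \eqref{Sch},
\begin{equation}\label{hol}
\|v\|_{C^{1+\delta}(\Omega)}+\|(V,\eta_t)\|_{C^{1+\delta}}+\|\kappa\|_{C^{1/2+\delta}}+\|P\|_{C^{1/2+\delta}(\Omega)}\lesssim\cB .
\end{equation}
Since $v$ and $P+|v|^2/2$ are harmonic, interior estimates then yield
\begin{equation}\label{pt}
|\nabla^2v|\lesssim\cB\operatorname{dist}(\cdot,\Sigma)^{\delta-1},\qquad
|\nabla P|\lesssim\cB\operatorname{dist}(\cdot,\Sigma)^{\delta-\frac12}.
\end{equation}

\begin{lemma}\label{tame}
For a smooth solution,
\[
1+\|v\|_{H^3(\Omega)}+\|P\|_{H^{5/2}(\Omega)}\lesssim1+\|u\|_{7/2}\approx1+\|\kappa\|_{H^2}+\|v_n\|_{H^{5/2}} .
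\]
\end{lemma}

\begin{proof}
The curvature $\kappa$ is a quasilinear elliptic expression in $\eta$, with coefficients bounded in $C_b^\infty+H^{2+\e}$. Hence $1+\|\kappa\|_{H^2}\approx1+\|\eta-R\|_{H^4}$. With \eqref{Dir} and \eqref{reg}, this also bounds $P$.

Pull $\phi$ back to the straight cylinder by the map of \cite[Section 2.1]{Y}, which is half a derivative smoother than $\eta$. We obtain $\varphi$, bounded in $H^3$, with $\diver(Q\nabla\varphi)=0$, trace $\psi$, and conormal derivative $\sqrt{\det g}\,v_n$. The norm of $Q$ in $C_b^\infty+H^3$ is $O(L)$, where $L=1+\|\eta-R\|_{H^{7/2}}$. For $Z=\partial_\theta,\partial_z$, let $Q_Z$ be the Lie derivative of $Q$. Then
\[
\diver(Q\nabla Z\varphi)=-\diver(Q_Z\nabla\varphi),\qquad\|Q_Z\nabla\varphi\|_{H^2}\lesssim L .
\]
Apply \eqref{Dir} and \eqref{Neu} with $\sigma=3$ to $Z\varphi$ and take traces. This gives $L+\|\psi\|_{H^{7/2}}\approx L+\|v_n\|_{H^{5/2}}$. Finally, $v|_\Sigma$ is a combination of $v_n$ and $\nabla\psi$ with coefficients smooth in $(\theta,\eta,\nabla\eta)$. It is thus controlled in $H^{5/2}$, and \eqref{Dir} applies to the harmonic field $v$.
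\end{proof}

\subsection{The Dirichlet-to-Neumann operator}

\begin{lemma}\label{DN}
The operator $\cN-\Lambda_1$ is bounded on $H^\sigma$ for $|\sigma|<1/2$, and from $H^1$ to $H^{3/5}$.
\end{lemma}

\begin{proof}
Unmarked norms and scalar products are those of $L^2(\Sigma)$. Let $\nu$ be a Lipschitz extension of $n$ and $F=\underline f$. Integrating $\diver(|\nabla F|^2\nu-2(\nu\cdot\nabla F)\nabla F)$ over $\Omega$ gives
\[
\|\cN f\|^2=\|\nabla_gf\|^2+O(\|f\|_{H^{1/2}}^2).
\]
In particular, $L_1=1+\cN\ge1$ is self-adjoint with domain $H^1$.

Let $\rho=(\det g)^{1/4}$ and $L_2=C+\frac12\rho^{-1}(\Lambda_1+\Lambda_1^*)\rho$, where the adjoint is taken in $L^2(dx)$. By \eqref{P1} and symbolic calculus, $L_2-\Lambda_1$ is bounded on $H^\sigma$ for $|\sigma|\le1/2$, and
\[
\|L_2f\|^2=\|\nabla_gf\|^2+O(\|f\|_{H^{1/2}}^2).
\]
By ellipticity and G\aa rding's inequality, $L_2$ is self-adjoint in $L^2(\Sigma)$ with domain $H^1$, and $L_2\ge1$ for large $C$. Thus $\|L_i^\sigma f\|\approx\|f\|_{H^\sigma}$ for $|\sigma|\le1$. By polarization, the form
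\[
\mathcal Q(f,h)=\langle L_1f,L_1h\rangle-\langle L_2f,L_2h\rangle
\]
is bounded on $H^{1/2}\times H^{1/2}$.

Set $f_\tau=e^{-\tau L_1}f$ and $h_\tau=e^{-\tau L_2}h$. The derivative of $\langle L_1f_\tau,h_\tau\rangle-\langle f_\tau,L_2h_\tau\rangle$ is $-\mathcal Q(f_\tau,h_\tau)$. Therefore
\[
|\langle(L_1-L_2)f,h\rangle|\lesssim\Big(\int_0^\infty\tau^{-2\sigma}\|L_1^{1/2}f_\tau\|^2d\tau\Big)^{\frac12}\Big(\int_0^\infty\tau^{2\sigma}\|L_2^{1/2}h_\tau\|^2d\tau\Big)^{\frac12}.
\]
For $|\sigma|<1/2$, the spectral theorem shows that the right-hand side is a constant times $\|L_1^\sigma f\|\|L_2^{-\sigma}h\|$. This proves the first claim. Both $\cN$ and $\Lambda_1$ map $H^2$ to $H^1$. Interpolating with $\sigma$ close to $1/2$ gives $H^1\to H^\alpha$ for every $\alpha<2/3$.
\end{proof}

\section{Reduction of the system}\label{S3}

Throughout this section $u$ is a smooth solution satisfying \eqref{A}. Our unknowns are
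\[
a=\partial_nP=\cN\kappa+\partial_nP_1,\qquad b=D_t\kappa .
\]

\subsection{Equations for the new unknowns}

If the points of $\Sigma$ move with velocity $Y$, the first variation of $\kappa$ is
\begin{equation}\label{var}
-\Delta_g(Y\cdot n)-|\II|^2\,Y\cdot n+Y\cdot\nabla_g\kappa .
\end{equation}
In particular,
\begin{equation}\label{b}
b=-\Delta_gv_n-|\II|^2v_n+v\cdot\nabla_g\kappa .
\end{equation}

\begin{proposition}\label{sys}
We have
\begin{equation}\label{ab}
D_ta=\cN b+f_1,\qquad D_tb=\Delta_ga+f_2,
\end{equation}
with
\begin{gather}
\|a\|_{H^\e}+\|b\|_{H^{\e-1/2}}+\|f_1\|_{H^{\e-1/2}}+\|f_2\|_{H^{\e-1}}\lesssim1,\label{low}\\
\|f_1\|_{H^1}+\|f_2\|_{H^{1/2}}\lesssim\cB^2(1+\|u\|_{7/2}).\label{high}
\end{gather}
\end{proposition}

\begin{proof}
The bounds on $a$ and $b$ follow from \eqref{reg} and \eqref{b}.

\emph{The second equation.} Let $X$ be the Lagrangian parametrization of $\Sigma$ which coincides with $x\mapsto\eta e_r+ze_z$ at the time considered. Then $X_t=v$ and $X_{tt}=-an-\nabla_g\kappa$. The curvature is linear in $\partial^2X$, with coefficients smooth in $\partial X$. Differentiating it twice and using \eqref{var} with $Y=X_{tt}$, we find
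\[
f_2=|\II|^2a-|\nabla_g\kappa|^2+c_1(\partial X)\,\partial v\,\partial^2v+c_2(\partial X)\,\partial^2X\,\partial v\,\partial v .
\]
Here $\partial=\partial_x$ acts on traces, and the last two terms stand for finite sums with smooth $c_i$. The factors $c_i(\partial X)$, $g^{ij}$, $\II$, $\partial^2X$ act on $H^\sigma$ for $|\sigma|\le1$.

By \eqref{reg}, $\partial\kappa$ is bounded in $H^\e$ and $\partial v$ in $H^{1/2+\e}$. By \eqref{P1}, $\partial\kappa\,\partial\kappa$ and $\partial v\,\partial^2v$ are bounded in $H^{2\e-1}$, and $\partial v\,\partial v$ in $L^2$. This proves \eqref{low} for $f_2$. By \eqref{P2},
\begin{gather*}
\|\partial\kappa\,\partial\kappa\|_{H^{1/2}}\lesssim\|\kappa\|_{C^{1/2}}\|\kappa\|_{H^2},\\
\|\partial v\,\partial^2v\|_{H^{1/2}}+\|\partial v\,\partial v\|_{H^{1/2}}\lesssim\|\partial v\|_{L^\infty}\|\partial v\|_{H^{3/2}} .
\end{gather*}
With \eqref{hol} and Lemma \ref{tame}, this proves \eqref{high} for $f_2$.

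\emph{The first equation.} The matrix $\nabla v$ is symmetric and harmonic. We have $D_t\nabla v=-\nabla^2P-(\nabla v)^2$ and $\Delta P=-\tr(\nabla v)^2$. Hence
\[
\Delta D_tP=D_t\Delta P+2\nabla v:\nabla^2P=4\diver Z+2\tr(\nabla v)^3,\qquad Z=(\nabla v)\nabla P .
\]
The trace of $D_tP$ is $b$. Moreover $D_t\nabla P=\nabla D_tP-Z$, and $D_tn$ is minus the tangential part of $(\nabla v)n$. Therefore
\[
f_1=4\partial_n\Delta_D^{-1}\diver Z+2\partial_n\Delta_D^{-1}\tr(\nabla v)^3+c_3(n)\,(\nabla v\otimes\nabla P)|_\Sigma ,
\]
with polynomial $c_3$.

By \eqref{P1} and \eqref{reg}, $(\nabla v\otimes\nabla P)|_\Sigma$ is bounded in $H^{2\e-1/2}$, and $Z$ in $H^\e(\Omega)$. By \eqref{Dir}, the divergence-free field $\nabla\Delta_D^{-1}\diver Z-Z$ is bounded in $H^\e(\Omega)$. So its normal trace is bounded in $H^{\e-1/2}$, by \eqref{tr}. Also $(\nabla v)^3$ is bounded in $L^2(\Omega)$. This proves \eqref{low} for $f_1$. Finally \eqref{P2} gives
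\begin{gather*}
\|\nabla v\otimes\nabla P\|_{H^{3/2}(\Omega)}\lesssim\|\nabla v\|_{L^\infty}\|P\|_{H^{5/2}(\Omega)}+\|P\|_{C^{1/2}(\Omega)}\|v\|_{H^3(\Omega)},\\
\|(\nabla v)^3\|_{H^{1/2}(\Omega)}\lesssim\cB^2 .
\end{gather*}
Now \eqref{Dir} with $\sigma=5/2$, the trace theorem and Lemma \ref{tame} prove \eqref{high} for $f_1$.
\end{proof}

\subsection{Symmetrization}

\begin{proposition}\label{sym}
The function $U=\Lambda_{1/2}a+ib$ satisfies
\begin{equation}\label{U}
\|U\|_{H^{\e-1/2}}\lesssim1,\qquad\|(\partial_t+T_V\cdot\nabla+i\Lambda_{3/2})U\|_{H^{\e-1}}\lesssim\cB,
\end{equation}
and
\begin{equation}\label{BU}
\cB\lesssim1+\|U\|_{C^{\delta-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Since $V$ is bounded in $H^{3/2+\e}$, \eqref{P1} bounds $(V-T_V)\cdot\nabla a$ in $H^{2\e-1/2}$ and $(V-T_V)\cdot\nabla b$ in $H^{2\e-1}$. By \eqref{Lap}, Lemma \ref{DN} and \eqref{low},
\[
\|(\partial_t+T_V\cdot\nabla)a-\Lambda_1b\|_{H^{\e-1/2}}+\|(\partial_t+T_V\cdot\nabla)b+\Lambda_2a\|_{H^{\e-1}}\lesssim1 .
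\]
By \eqref{hol}, the commutator $[\partial_t+T_V\cdot\nabla,\Lambda_{1/2}]$ has order $1/2$ and norm $O(\cB)$. The composition rule for the $\Lambda_m$ then gives \eqref{U}.

Let $L=1+\|U\|_{C^{\delta-1}}$. Taking real and imaginary parts and applying $\Lambda_{-1/2}$, we get
\[
\|a\|_{C^{\delta-1/2}}+\|b\|_{C^{\delta-1}}\lesssim L .
\]
By Lemma \ref{DN} and \eqref{reg}, $a-\Lambda_1\kappa$ is bounded in $H^{3/5}\subset C^{\delta-1/2}$. Applying $\Lambda_{-1}$ gives $\|\kappa\|_{C^{1/2+\delta}}\lesssim L$. Schauder estimates for the curvature equation, whose coefficients are Lipschitz, give $\|\eta\|_{C^{5/2+\delta}}\lesssim L$.

By \eqref{b} and \eqref{Lap}, $b-\Lambda_2v_n$ is bounded in $H^\e\subset C^{\delta-1}$. Applying $\Lambda_{-2}$ gives $\|v_n\|_{C^{1+\delta}}\lesssim L$. Since $v_n=\cN\psi$, \eqref{Sch} gives $\|\psi\|_{C^{2+\delta}}\lesssim L$.
\end{proof}

\section{Strichartz estimates}\label{S4}

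In the next proposition and its proof, $M$ is $\R^d$ with $d\ge2$, where some coordinates may be periodic. The metric $g(t)$ and the real vector field $V(t)$ are arbitrary, smooth, with bounded derivatives. The function $\cB(t)\ge1$ is continuous on $[0,T]$, with $T\le1$, and $0<\delta<1$.

\begin{proposition}\label{Str}
Assume that, at every time,
\begin{gather*}
\|g^{-1}\|_{L^\infty}+\|g\|_{C^{1+\delta}}+\|\mathrm{Ric}_g\|_{C^\delta}+\|\partial_tg\|_{L^{2d}}+\|V\|_{L^\infty}\lesssim1,\\
\|\partial_tg\|_{C^\delta}+\|\nabla V\|_{L^\infty}\lesssim\cB .
\end{gather*}
Let $\sigma\in\R$, $2<p<\infty$ and $\varrho<\sigma-\frac d2+\frac1p$. If $U$ is smooth and
\[
\|U\|_{H^\sigma}\lesssim1,\qquad\|(\partial_t+T_V\cdot\nabla+i\Lambda_{3/2})U\|_{H^{\sigma-1/2}}\lesssim\cB,
\]
then $\|U\|_{L^p([0,T];C^\varrho)}\lesssim(1+\|\cB\|_{L^1})^{1/p}$.
\end{proposition}

\subsection{Change of coordinate}

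We lift $g$ and $V$ to $\R^d$.

\begin{lemma}\label{harm}
There are diffeomorphisms $\chi(t)=\mathrm{id}+w(t)$ of $\R^d$ such that $|Dw|\le1/10$ and
\[
\|w\|_{C^{2+\delta}}+\|w_t\|_{L^\infty}+\|\chi_*g\|_{C^{2+\delta}}\lesssim1,\qquad\|w_t\|_{C^{1+\delta}}\lesssim\cB .
\]
\end{lemma}

\begin{proof}
Let $k^{ij}=\sqrt{\det g}\,g^{ij}$. For a large constant $m$, let $w$ be the bounded solution on $M$ of
\[
\partial_i(k^{ij}\partial_jw^l)-m^2w^l=-\partial_ik^{il}.
\]
The maximum principle gives $|w|\lesssim m^{-2}$. The gradient estimate on balls of radius $1/m$ then gives $|Dw|\lesssim m^{-1}$. Fix $m$ so large that $|Dw|\le1/10$. Schauder estimates bound $w$ in $C^{2+\delta}$. Next,
\[
\partial_i(k^{ij}\partial_jw_t)-m^2w_t=-\partial_i(k_t^{ij}\partial_j\chi).
\]
The $W^{1,2d}$ estimate for this equation and Morrey's inequality bound $w_t$ in $L^\infty$. The $C^{1+\delta}$ estimate \cite[Theorem 8.32]{GT} gives $\|w_t\|_{C^{1+\delta}}\lesssim\cB$.

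By construction, $\Delta_g\chi^l=m^2w^l/\sqrt{\det g}$ is bounded in $C^{1+\delta}$. Bochner's formula reads
\begin{align*}
\Delta_g\langle\nabla\chi^j,\nabla\chi^l\rangle={}&2\langle\nabla^2\chi^j,\nabla^2\chi^l\rangle+2\,\mathrm{Ric}_g(\nabla\chi^j,\nabla\chi^l)\\
&+\langle\nabla\Delta_g\chi^j,\nabla\chi^l\rangle+\langle\nabla\chi^j,\nabla\Delta_g\chi^l\rangle ,
\end{align*}
where derivatives and products are those of $g$. The right-hand side is bounded in $C^\delta$. Hence $\langle\nabla\chi^j,\nabla\chi^l\rangle$ is bounded in $C^{2+\delta}$. Composed with $\chi^{-1}$, these are the coefficients of $(\chi_*g)^{-1}$.
\end{proof}

\subsection{Frequency localization}

Let $\lambda=2^j$ be large. Let $\varphi_k$ be a radial cutoff equal to $1$ for $1/k\le|\xi|\le k$ and supported in $1/(k+1)\le|\xi|\le k+1$.

Consider symbols $c(x,\xi)$, smooth in $\xi$ and supported in a fixed annulus, whose $\xi$-derivatives are bounded and Lipschitz in $x$. The operator $\Op(c)=c(x,D/\lambda)$ has kernel $\lambda^d\check c(x,\lambda(x-x'))$, where $\check c$ is Schwartz in its second variable. Write $\simeq$ for equality up to an operator of norm $O(\lambda^{-1})$ on every $L^q$. The mean value theorem and Schur's test give the following facts.

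(a) $\Op(c_1)\Op(c_2)\simeq\Op(c_1c_2)$, and the Weyl quantization of $c(x,\xi/\lambda)$ is $\simeq\Op(c)$.

(b) Conjugation by $f\mapsto f\circ\chi^{-1}$ transforms $\Op(c)$ into an operator $\simeq\Op(\tilde c)$, where $\tilde c(\chi(x),\xi)=c(x,D\chi(x)^T\xi)$.

Indeed, for (a) one freezes the coefficients at $x$. For (b) one also uses $\chi(x)-\chi(x')=D\chi(x)(x-x')+O(|x-x'|^2)$. In each case the error is dominated by kernels $C\lambda^{d-1}\langle\lambda(x-x')\rangle^{-d-1}$.

Let $U_\lambda=\lambda^\sigma\vartheta\Delta_jU$, viewed on $\R^d$. Here $\vartheta$ is a fixed Schwartz function of the periodic variables, with compact spectrum, which does not vanish on a period. (If there is no periodic variable, $\vartheta=1$.) Commuting $\Delta_j$ and $\vartheta$ with the equation gains one derivative. So does replacing the paradifferential coefficients by the full ones, since they are Lipschitz. Thus
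\begin{equation}\label{loc}
\|U_\lambda\|_{L^2}\lesssim1,\qquad
\big\|\big(\partial_t+V\cdot\nabla+i\lambda^{\frac32}\Op(\varphi_{20}|\xi|_g^{3/2})\big)U_\lambda\big\|_{L^2}\lesssim\lambda^{\frac12}\cB ,
\end{equation}
and $U_\lambda=\Op(\varphi_3)U_\lambda$.

Set $\tilde U=U_\lambda\circ\chi^{-1}$ and $Z=\Op(\varphi_5)\tilde U$. Since $\varphi_5=1$ on the support of $\tilde\varphi_3$, (a) and (b) give $\|Z-\tilde U\|_{L^q}\lesssim\lambda^{-1}\|\tilde U\|_{L^q}$. Hence
\begin{equation}\label{UZ}
\|U_\lambda\|_{L^q}\lesssim\|Z\|_{L^q}.
\end{equation}
Let $\tilde g=\chi_*g$ and $W=(\chi_t+D\chi\,V)\circ\chi^{-1}$. By Lemma \ref{harm},
\begin{equation}\label{gW}
\|\tilde g^{-1}\|_{L^\infty}+\|\tilde g\|_{W^{2,\infty}}+\|W\|_{L^\infty}\lesssim1,\qquad\|\nabla W\|_{L^\infty}\lesssim\cB .
\end{equation}
On the support of $\varphi_5$, the transform of $\varphi_{20}|\xi|_g^{3/2}$ under (b) equals $|\xi|_{\tilde g}^{3/2}$. Also $[\Op(\varphi_5),W\cdot\nabla]$ has norm $O(\cB)$ on $L^2$. By (a) and (b), $Z$ therefore satisfies \eqref{loc} with $(g,V)$ replaced by $(\tilde g,W)$.

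Let $g_\lambda,W_\lambda$ be the convolutions of $\tilde g,W$ with an even nonnegative mollifier at scale $\lambda^{-1/2}$. By \eqref{gW}, $|\tilde g-g_\lambda|\lesssim\lambda^{-1}$ and $|W-W_\lambda|\lesssim\lambda^{-1/2}\cB$. Introduce the real symbol
\[
\gamma=\varphi_{20}(\xi/\lambda)\big(|\xi|_{g_\lambda}^{3/2}+W_\lambda\cdot\xi\big)
\]
and its Weyl quantization $\gamma^w$. We conclude that
\begin{equation}\label{Z}
\|Z\|_{L^2}\lesssim1,\qquad\|(\partial_t+i\gamma^w)Z\|_{L^2}\lesssim\lambda^{\frac12}\cB,\qquad Z=\Gamma Z,
\end{equation}
where $\Gamma=\Op(\varphi_6)$.

\subsection{Dispersive estimate}

Let $\mathcal S(t_1,t_0)$ be the unitary propagator of $\partial_t+i\gamma^w$.

\begin{lemma}\label{disp}
There is $c>0$ such that, if $\tau=t_1-t_0>0$ and $\int_{t_0}^{t_1}\cB\le c\lambda^{-1/2}$, then
\[
\|\Gamma\mathcal S(t_1,t_0)\Gamma\|_{L^1\to L^\infty}\lesssim(\lambda^{1/2}/\tau)^{d/2}.
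\]
\end{lemma}

\begin{proof}
For $\tau\le\lambda^{-3/2}$ this is Bernstein's inequality. Otherwise let $\ell=\tau^{1/2}\lambda^{-1/4}$ and $\mu=\ell\lambda$. Then $\mu\ge1$, and $\ell\lambda^{1/2}\le1$ because $\cB\ge1$. By \eqref{gW},
\[
|\partial_x^\alpha\partial_\xi^\beta\gamma|\lesssim\lambda^{-|\beta|}\times
\begin{cases}
\lambda^{3/2},&\alpha=0,\\
\cB\lambda^{3/2},&|\alpha|=1,\\
\cB\lambda^{(1+|\alpha|)/2},&|\alpha|\ge2.
\end{cases}
\]
Rescale space by $\ell$, so that $\gamma$ becomes $\gamma(t,\ell x,\xi/\ell)$ and $\Gamma$ becomes $\varphi_6(D/\mu)$. It suffices to show that $\mathcal S(t_1,t_0)\Gamma$ now has a bounded kernel. In the new variables,
\begin{equation}\label{symb}
\int_{t_0}^{t_1}\|\partial_x^\alpha\partial_\xi^\beta\gamma\|_{L^\infty}dt\lesssim
\begin{cases}
\mu^{2-|\beta|},&\alpha=0,\\
c\,\mu^{1-|\beta|},&|\alpha|=1,\\
c,&|\alpha|\ge2.
\end{cases}
\end{equation}
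In particular, all derivatives of order at least two are bounded in $L^1_tL^\infty$.

Fix a Schwartz function $e$ with $\|e\|_{L^2}=1$ and spectrum in $|\xi|\le1/100$. Let $e_{x,\xi}(y)=e^{i\xi\cdot y}e(y-x)$. Let $(x^t,\xi^t)$ be the Hamilton trajectory of $\gamma$ starting from $(x,\xi)$ at time $t_0$. We claim, as in \cite{KT,MMT}, that
\begin{equation}\label{wp}
|\mathcal S(t_1,t_0)e_{x,\xi}(y)|\lesssim\langle y-x^{t_1}\rangle^{-d-1}.
\end{equation}
Translate phase space along the trajectory and remove a phase depending only on $t$. The datum becomes $e$. The symbol now vanishes at the origin together with its gradient, and its higher derivatives obey the same bounds. Its first derivatives are thus linear combinations of the coordinates of phase space, with coefficients that lie, with all their derivatives, in $L^1_tL^\infty$. By the Calder\'on-Vaillancourt theorem, the commutator of the operator with a monomial of degree $k$ in $(y,D_y)$ is controlled in $L^2$ by the monomials of degree at most $k$, with a factor bounded in $L^1_t$. Gronwall's lemma then bounds every Schwartz seminorm of the solution. This proves \eqref{wp}.

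Suppose that $\mu/10\le|\xi|\le10\mu$. By \eqref{symb}, $|\xi^t-\xi|\lesssim c\mu$. So for small $c$ the trajectory stays where the cutoff in $\gamma$ equals $1$. There, the convexity of $|\xi|_{g_\lambda}^{3/2}$ gives $\gamma_{\xi\xi}\gtrsim\ell^{-2}\lambda^{-1/2}I=\tau^{-1}I$. The matrices $J_1=\partial_\xi x^t$ and $J_2=\partial_\xi\xi^t$ solve
\[
\dot J_1=\gamma_{\xi x}J_1+\gamma_{\xi\xi}J_2,\qquad\dot J_2=-\gamma_{xx}J_1-\gamma_{x\xi}J_2,\qquad(J_1,J_2)(t_0)=(0,I).
\]
By \eqref{symb} they are bounded, $J_2=I+O(c)$, and
\[
J_1(t_1)=\int_{t_0}^{t_1}\gamma_{\xi\xi}\,dt+O(c).
\]
For small $c$, the symmetric part of $J_1(t_1)$ is uniformly positive definite. Hence $\xi\mapsto x^{t_1}$ is injective, with Jacobian bounded below, on each ball contained in this annulus. A bounded number of such balls cover $\{\mu/8\le|\xi|\le8\mu\}$.

Finally, $\Gamma e_{x,\xi}=0$ unless $\mu/8\le|\xi|\le8\mu$, and $|\Gamma e_{x,\xi}(y')|\lesssim\langle y'-x\rangle^{-d-1}$. The identity $f=(2\pi)^{-d}\iint\langle f,e_{x,\xi}\rangle e_{x,\xi}\,dx\,d\xi$ bounds the kernel of $\mathcal S(t_1,t_0)\Gamma$ by a constant times
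\[
\int\langle y'-x\rangle^{-d-1}\int_{\mu/8\le|\xi|\le8\mu}\langle y-x^{t_1}\rangle^{-d-1}\,d\xi\,dx\lesssim1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Str}]
Define $q$ by $2/p+d/q=d/2$. Divide $[0,T]$ into $O(1+\lambda^{1/2}\|\cB\|_{L^1})$ intervals $I$ with $\int_I\cB\le c\lambda^{-1/2}$. On each of them, Lemma \ref{disp} and the $TT^*$ argument give
\[
\|\Gamma\mathcal S(\cdot,t_0)f\|_{L^p(I;L^q)}\lesssim\lambda^{\frac1{2p}}\|f\|_{L^2}\qquad(t_0\in I).
\]
The source term in \eqref{Z} is bounded in $L^1(I;L^2)$. By Duhamel's formula, $\|Z\|_{L^p(I;L^q)}\lesssim\lambda^{1/(2p)}$. Sum the $p$-th powers over the intervals, then use \eqref{UZ} and Bernstein's inequality. Since $d/q+1/p=d/2-1/p$, we obtain
\[
\|\Delta_jU\|_{L^p([0,T];L^\infty)}\lesssim\lambda^{-\sigma+\frac d2-\frac1p}(1+\|\cB\|_{L^1})^{\frac1p}.
\]
For bounded $\lambda$ this follows from Bernstein's inequality alone. It remains to sum in $j$.
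\end{proof}

\subsection{Application to jets}

We return to the notation of Section \ref{S2}.

\begin{corollary}\label{Bbound}
If a smooth solution satisfies \eqref{A} on $[0,T]$, $T\le1$, then $\|\cB\|_{L^2(0,T)}\le C(\cA)$.
\end{corollary}

\begin{proof}
By the Gauss equation, $\mathrm{Ric}_g$ is quadratic in $\II$, so it is bounded in $C^\delta$. Also $\partial_tg$ is bounded in $H^{1/2}\subset L^4$. The other hypotheses of Proposition \ref{Str} follow from \eqref{reg}, \eqref{hol} and \eqref{U}, with $\sigma=\e-1/2$. Choose $p>2$ with $1/p>1/2-\delta$, so that $\varrho=\delta-1$ is allowed. By \eqref{BU},
\[
\|\cB\|_{L^p}\lesssim(1+\|\cB\|_{L^1})^{1/p}\le(1+\|\cB\|_{L^p})^{1/p}.
\]
The left-hand side is finite, so it is bounded in terms of $\cA$.
\end{proof}

\section{Cauchy problem}\label{S5}

\subsection{Energy estimates}

\begin{proposition}\label{energy}
If a smooth solution satisfies \eqref{A} on $[0,T]$, $T\le1$, then
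\[
\sup_{[0,T]}\|u\|_{7/2}\le C(\cA)\big(1+\|u(0)\|_{7/2}\big).
\]
\end{proposition}

\begin{proof}
Let
\[
E=1+\int_\Sigma|\nabla_ga|^2+\int_\Omega|\nabla\underline b|^2 .
\]
By \eqref{low} and \eqref{tr}, $E^{1/2}\approx1+\|a\|_{H^1}+\|b\|_{H^{1/2}}$. Since $a-\cN\kappa$ is bounded in $H^1$, \eqref{Dir} and \eqref{Neu} give $1+\|a\|_{H^1}\approx1+\|\kappa\|_{H^2}$. By \eqref{b} and the ellipticity of $\Delta_g$, the norms $\|b\|_{H^{1/2}}$ and $\|v_n\|_{H^{5/2}}$ control each other up to $1+\|\kappa\|_{H^2}$. Lemma \ref{tame} thus gives $E^{1/2}\approx1+\|u\|_{7/2}$.

Differentiating along the flow, we get
\[
\frac12\frac{dE}{dt}=\int_\Sigma\nabla_ga\cdot\nabla_gD_ta+\int_\Sigma\cN b\,D_tb+O(\|\nabla v\|_{L^\infty}E).
\]
Insert \eqref{ab}. The two leading terms cancel after an integration by parts, and \eqref{high} gives $dE/dt\lesssim\cB^2E$. We conclude by Gronwall's lemma and Corollary \ref{Bbound}.
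\end{proof}

Together with Theorem \ref{Yang}, this proves Corollary \ref{cont}.

\subsection{Stability and uniqueness}

The solutions in the next statement need not be smooth.

\begin{proposition}\label{stab}
Let $u,u'$ be solutions satisfying \eqref{A} on $[0,T]$, $T\le1$. Assume that the function $\cB$ associated with $u$ is in $L^2(0,T)$. Then
\[
\sup_{[0,T]}\|u'-u\|_{1/2}\le C(\cA,\|\cB\|_{L^2})\,\|u'(0)-u(0)\|_{1/2}.
\]
\end{proposition}

\begin{proof}
Primes refer to $u'$, and $h=\eta'-\eta$. The estimate is trivial unless the initial distance is small. By a continuity argument, we may therefore assume that $\|h\|_{H^1}$ is small. By interpolation, so is $\|h\|_{H^{5/2}}$. The bounds \eqref{reg} hold for both solutions, and they justify the integrations by parts below. We use \eqref{hol} and \eqref{pt} only for $u$.

\emph{Step 1: comparison of the domains.} On $\Omega'$, let $y=r-\eta'\le0$ and
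\[
Y=\vartheta(y)\big(e^{y\langle D_x\rangle}h\big)e_r,\qquad\Psi=\mathrm{id}-Y,
\]
where $\vartheta(0)=1$ and $\vartheta$ is a cutoff supported in $|y|\le1/(2\cA)$. Then $DY$ is small in $L^\infty$ and $D^2Y$ is bounded. So $\Psi$ is a bi-Lipschitz map from $\Omega'$ onto $\Omega$ which preserves $x$. On the support of $Y$, $\operatorname{dist}(\Psi(\cdot),\Sigma)\approx|y|$. By Plancherel's theorem,
\begin{equation}\label{Y}
\begin{gathered}
\sup_y\|(Y,DY)\|_{L^2_x}+\||y|^{\frac12}D^2Y\|_{L^2}\lesssim\|h\|_{H^1},\\
\|Y_t\|_{L^2}\lesssim\|h_t\|_{H^{-1/2}}+\|h\|_{H^1}.
\end{gathered}
\end{equation}
Let $\bar v=v\circ\Psi$ and
\[
w=v'-\bar v,\qquad\pi=P'-P\circ\Psi,\qquad\cD=\|w\|_{L^2(\Omega')}+\|h\|_{H^1}.
\]
Then $m:=\diver w=\tr((\nabla v)\circ\Psi\,DY)$.

Functions supported in our boundary layer satisfy
\[
\|f\|_{H^{1/2}(\Omega')}\lesssim\|f\|_{L^2}+\||y|^{\frac12}\nabla f\|_{L^2}.
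\]
This is the trace method of interpolation applied to $\tau\mapsto f(y-\tau,x)$. In particular, $\|DY\|_{L^3}\lesssim\|h\|_{H^1}$. Now use $\|\nabla v\|_{L^6}\lesssim1$, \eqref{hol}, \eqref{pt}, \eqref{Y}, and the integrability of $|y|^{2\delta-1}$. We obtain
\begin{equation}\label{m}
\|m\|_{L^2}\lesssim\|h\|_{H^1},\qquad\|m\|_{H^{1/2}}+\big\||DY|\,|\nabla P|\circ\Psi\big\|_{L^2}\lesssim\cB\|h\|_{H^1}.
\end{equation}

The function $\Phi=\phi'-\phi\circ\Psi$ has trace $\psi'-\psi$ and gradient $w+DY^T\bar v$. Thus $\|\Delta\Phi\|_{H^{-1}}\lesssim\|h\|_{H^1}$. By \eqref{Dir} and \eqref{tr},
\begin{equation}\label{equiv}
\cD+\|\psi'-\psi\|_{H^{-1}}\approx\|u'-u\|_{1/2}.
\end{equation}

\emph{Step 2: the flux.} Let $q=\eta^2/2$, $k=q'-q$ and $\mathsf D=\partial_t+V\cdot\nabla_x$. Then $\|k\|_{H^1}\approx\|h\|_{H^1}$. We have $n'dS'=(\eta'e_r-\eta'_\theta e_\theta-q'_ze_z)\,dx$. The kinematic conditions $v'\cdot n'dS'=q'_t\,dx$ and $\mathsf Dq=\eta B$ give
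\begin{equation}\label{flux}
w\cdot n'\,dS'=(\mathsf Dk+e)\,dx,\qquad e=-(B+V^\theta\eta'_\theta)h,\qquad\|e\|_{H^1}\lesssim\cD .
\end{equation}
By \eqref{tr} and \eqref{m}, it follows that
\begin{equation}\label{ht}
\|k_t\|_{H^{-1/2}}+\|h_t\|_{H^{-1/2}}\lesssim\cD .
\end{equation}

\emph{Step 3: surface energy.} Write $\mathbf q=(q,\nabla q)$ and $\mathbf k=\mathbf q'-\mathbf q$. The area density is $F(\mathbf q)=(2q+q_\theta^2/(2q)+q_z^2)^{1/2}$, and $2H=F_q-\diver F_{\nabla q}$. In particular, $\|\kappa'-\kappa\|_{H^{-1}}\lesssim\cD$. Set
\[
\rho=F(\mathbf q')-F(\mathbf q)-DF(\mathbf q)\mathbf k,\qquad\mathcal R=\int_M\rho\,dx .
\]
On the relevant compact set, $F$ is uniformly convex in $\nabla q$. So $\mathcal R+C\|k\|_{L^2}^2\approx\|h\|_{H^1}^2$ for large $C$. The chain rule gives
\[
\mathsf D\rho=\big(DF(\mathbf q')-DF(\mathbf q)\big)\mathsf D\mathbf k+\big(DF(\mathbf q')-DF(\mathbf q)-D^2F(\mathbf q)\mathbf k\big)\mathsf D\mathbf q .
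\]
The last term is $O(\cB|\mathbf k|^2)$. Also $\mathsf D\mathbf k=(\mathsf Dk,\nabla\mathsf Dk)+O(\cB|\mathbf k|)$ and $|\diver V|\lesssim\cB$. Since $\pi=\kappa'-\kappa$ on $\Sigma'$, integrating over $M$ and using \eqref{flux} yields
\begin{equation}\label{surf}
\int_{\Sigma'}\pi\,w\cdot n'\,dS'=\frac{d\mathcal R}{dt}+O(\cB\cD^2).
\end{equation}

\emph{Step 4: kinetic energy.} The two Euler equations give
\[
D'_tw+\nabla\pi=DY^T(\nabla P)\circ\Psi-\big((\nabla v)\circ\Psi\big)(w-D_t'Y).
\]
By \eqref{Y}, \eqref{m} and \eqref{ht}, the right-hand side is $O(\cB\cD)$ in $L^2$. With \eqref{surf},
\begin{equation}\label{kin}
\frac d{dt}\Big(\frac12\|w\|_{L^2}^2+\mathcal R\Big)=\int_{\Omega'}\pi m+O(\cB\cD^2).
\end{equation}
Let $\zeta=\Delta_D^{-1}m$ in $\Omega'$. By \eqref{Dir} and \eqref{m}, $\|\zeta\|_{H^{5/2}}\lesssim\cB\cD$. We have
\[
\int_{\Omega'}\pi m=\int_{\Sigma'}(\kappa'-\kappa)\,\partial_{n'}\zeta\,dS'-\int_{\Omega'}\nabla\pi\cdot\nabla\zeta .
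\]
The boundary term is $O(\cB\cD^2)$, by duality between $H^{-1}$ and $H^1$. For the other term, test $-\Delta P'=\tr(Dv')^2$ with $\zeta$, and test $-\Delta P=\tr(Dv)^2$ with $\zeta\circ\Psi^{-1}$. After changing variables in the second identity, we find
\begin{align*}
\int\nabla\pi\cdot\nabla\zeta={}&\int\zeta\,\tr\big(Dw\,D(v'+\bar v)\big)\\
&+O\Big(\int|DY|\big(|\nabla P|\circ\Psi\,|\nabla\zeta|+|\nabla v|^2\circ\Psi\,|\zeta|\big)\Big).
\end{align*}
The last integral is $O(\cB^2\cD^2)$, by \eqref{m} and $\|\nabla v\|_{L^4}\lesssim1$. Since $\zeta$ vanishes on $\Sigma'$, an integration by parts bounds the first one by
\[
C\|w\|_{L^2}\|\zeta D(v'+\bar v)\|_{H^1}\lesssim\cD\|\zeta\|_{H^{5/2}}\lesssim\cB\cD^2 .
\]
So the right-hand side of \eqref{kin} is $O(\cB^2\cD^2)$.

\emph{Step 5: low frequencies.} By \eqref{ht}, $\frac d{dt}\|k\|_{L^2}^2\lesssim\cD^2$. The term $N$ is a smooth function of $(\eta,\nabla\eta,\nabla\psi,\eta_t)$, and these arguments are bounded in $\R+H^{3/2}$. Hence $N'-N$ is a combination of $h$, $\nabla h$, $\nabla(\psi'-\psi)$ and $h_t$, with coefficients acting on $H^{-1/2}$. By \eqref{WW},
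\[
\|\partial_t(\psi'-\psi)\|_{H^{-1}}\lesssim\|u'-u\|_{1/2}.
\]
Altogether, the quantity
\[
\mathcal E=\tfrac12\|w\|_{L^2}^2+\mathcal R+C\|k\|_{L^2}^2+\|\psi'-\psi\|_{H^{-1}}^2
\]
satisfies $d\mathcal E/dt\lesssim\cB^2\mathcal E$. By \eqref{equiv} it is comparable to $\|u'-u\|_{1/2}^2$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Convergence of approximate solutions and continuity}

\begin{proof}[Proof of Theorems \ref{main} and \ref{flow}]
For $s>3$, existence and continuity are contained in Theorem \ref{Yang}, and the H\"older bound is Sobolev's embedding. The remaining claims then follow from Proposition \ref{stab}. So let $5/2<s\le3$, and choose $\e$ with $s_0<s$.

\emph{Uniform lifespan.} Let $u_0\in\mathcal U_K^s$. There are $j_0$ and $\cA$, depending only on $K$, such that the data $S_ju_0$, $j\ge j_0$, satisfy \eqref{A} with $\cA/2$ in place of $\cA$. Let $u^j$ be the corresponding smooth solutions, and define
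\[
c_j=2^{-j/2}+\sum_k2^{-|j-k|/2}\|\Delta_ku_0\|_s,\qquad\|(c_j)\|_{\ell^2}\lesssim1+K .
\]
Fix $J>j_0$. Let $T_J\le1$ be the supremum of the times up to which $u^{j_0},\dots,u^J$ all exist and satisfy \eqref{A}. On $[0,T_J[$, Corollary \ref{Bbound} and Propositions \ref{energy} and \ref{stab} give
\begin{equation}\label{env}
\|u^j\|_{7/2}\lesssim2^{j(\frac72-s)}c_j\quad(j\le J),\qquad\|u^{j+1}-u^j\|_{1/2}\lesssim2^{-j(s-\frac12)}c_j\quad(j<J).
\end{equation}
Hence $\|\Delta_k(u^{j+1}-u^j)\|_s\lesssim2^{-|j-k|/2}c_j$. By Young's inequality,
\begin{equation}\label{tail}
\|u^{i'}-u^i\|_s\lesssim\Big(\sum_{j\ge i}c_j^2\Big)^{1/2}\qquad(j_0\le i\le i'\le J).
\end{equation}
In particular, $\|u^j\|_s\le C(K)$. The equations give $\|\partial_tu^j\|_{s_0-3/2}\le C(K)$. By interpolation,
\[
\|u^j(t)-u^j(0)\|_{s_0}\le C(K)t^\alpha\qquad\text{for some }\alpha>0 .
\]
So there is $T=T(K)\le1$ such that \eqref{A} holds with $3\cA/4$ for $t<\min(T,T_J)$. By \eqref{env} and Theorem \ref{Yang}, the solutions continue beyond $T_J$. Therefore $T_J\ge T$ for every $J$.

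\emph{Existence and uniqueness.} By \eqref{tail}, $u^j$ converges in $C([0,T];\cH^s)$ to some $u$ satisfying \eqref{A}. The nonlinear terms depend continuously on $u$ in this topology, so $u$ solves \eqref{WW}. By Corollary \ref{Bbound} and Fatou's lemma, $\|\cB\|_{L^2}\le C(K)$ for $u$. Proposition \ref{stab}, applied with a smaller $\e$ if necessary, now gives uniqueness and the Lipschitz bound.

\emph{Continuity.} Let $u_{0,n}\to u_0$ in $\mathcal U_K^s$. The associated sequences $(c_j)$ converge in $\ell^2$. By \eqref{tail}, $u_n^j\to u_n$ in $C([0,T];\cH^s)$ as $j\to\infty$, uniformly in $n$. For fixed $j$, Proposition \ref{stab} gives $u_n^j\to u^j$ in $C([0,T];\cH^{1/2})$, while Proposition \ref{energy} bounds $u_n^j$ in $\cH^{7/2}$. The convergence thus holds in $C([0,T];\cH^s)$. Hence $u_n\to u$ in that space.
\end{proof}

\appendix
\section{Planar water waves}\label{SA}

We prove Theorem \ref{planar}. The fluid now lies below the graph of $\eta$ over $\R^d$, and $(V,B)$ are the horizontal and vertical components of the velocity at the surface. Choose $0<\delta<\min(\frac12,s-\frac{d+3}2)$. Define $\cB$ as before, and let $M_T=\sup_{[0,T]}\|(\eta,\psi)\|_s$ for $T\le1$. We use three results of de Poyferr\'e-Nguyen on smooth solutions.

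(i) \cite[Theorem 1.1]{PN1}: $M_T\le\mathcal F\big(M_0+T\mathcal F(M_T)+C\|\cB\|_{L^1(0,T)}\big)$, with $\mathcal F$ nondecreasing.

(ii) \cite[Theorem 1.2]{PN1}: a smooth solution continues as long as $M_T$ and $\|\cB\|_{L^1(0,T)}$ stay bounded.

(iii) \cite[Section 2.1]{PN2}: with $g=I+\nabla\eta\otimes\nabla\eta$, the function $U=T_{\mathsf p}\eta+iT_{\mathsf q}(\psi-T_B\eta)$ satisfies
\[
(\partial_t+T_V\cdot\nabla+i\Lambda_{3/2})U=f-iT_\omega U,\qquad\|f\|_{H^s}\le C(M_T)\cB .
\]
Here $\mathsf q$ is a smooth positive function of $\nabla\eta$. The symbol $\mathsf p$ has a real, even, elliptic principal part of order $1/2$, which depends on $\nabla\eta$. The rest of $\mathsf p$, and $\omega$, have orders $-1/2$ and $1/2$, and involve at most two derivatives of $\eta$.

Let constants depend on $M_T$. Then $\eta$ is bounded in $C^{2+\delta}$, so $\mathrm{Ric}_g$ is bounded in $C^\delta$. Also $V$ and $B$ are bounded in $L^\infty$, and $\partial_tg$ in $H^{s-2}\subset L^{2d}$. The maximum principle and Schauder estimates give $\|(V,\eta_t)\|_{C^{1+\delta}}\lesssim\cB$. Thus Proposition \ref{Str} applies with $\sigma=s$, $\varrho=2+\delta$ and $p$ close to $2$.

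The lower order part of $\mathsf p$ contributes to $U$ a term bounded in $H^{s+1}\subset C^{2+\delta}$. Taking real and imaginary parts and inverting the principal symbols, we get $\cB\lesssim1+\|U\|_{C^{2+\delta}}$. As in Corollary \ref{Bbound}, it follows that
\[
\|\cB\|_{L^2(0,T)}\le C(M_T),\qquad\|\cB\|_{L^1(0,T)}\le T^{1/2}C(M_T).
\]
By (i), (ii) and a continuity argument, the smooth solutions with data $S_j(\eta_0,\psi_0)$ exist on a common interval, with $M_T$ and $\|\cB\|_{L^2}$ uniformly bounded.

These solutions are uniformly Lipschitz in time in $\cH^{s-3/2}$. So a subsequence converges in $C([0,T];\cH^{s'}_{\mathrm{loc}})$ for all $s'<s$. The velocity potentials have bounded Dirichlet integrals. By local elliptic regularity, they converge with their gradients, locally and up to the surface, to the unique harmonic function of finite energy with the limiting trace. The limit therefore solves the system, and it inherits the uniform bounds. \qed

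\end{document}
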